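\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmP}{Theorem P}
\newtheorem*{thmBBEK}{Theorem BBEK}
\newtheorem*{thmR}{Return Theorem}
\newtheorem*{thmSA}{Strong Approximation Theorem}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathcal D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title{On recurrence and the Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\|\cdot\|$ for the distance to the nearest integer. Littlewood conjectured that $\inf_{q\ge1}q\cdot\|q\alpha\|\cdot\|q\beta\|=0$ for all real $\alpha,\beta$. We prove this for every pair having an eventually recurrent two-dimensional continued fraction expansion along the diagonal flow. In particular, the expansions of a counterexample cannot have very low complexity. We also show that $\liminf q\log q\cdot\|q\alpha\|\cdot\|q\beta\|$ is finite almost everywhere for every invariant probability measure of the flow, with no assumption on entropy. This contains the theorems of Cassels and Swinnerton-Dyer and of Peck on cubic pairs. Related results are given for the mixed Littlewood conjecture.
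\end{abstract}

\section{Introduction}

According to the Littlewood conjecture, all real numbers $\alpha$ and $\beta$ satisfy
\begin{equation}\label{LC}
\inf_{q\ge1}\;q\cdot\|q\alpha\|\cdot\|q\beta\|=0 .
\end{equation}
Cassels and Swinnerton-Dyer \cite{CS} proved \eqref{LC} for two elements of one cubic field. Peck \cite{Peck} sharpened their result as follows.

\begin{thmP}
Let $d\ge2$ and let $1,\xi_1,\ldots,\xi_d$ be a basis of a real number field. There is a constant $C$ such that infinitely many integers $q\ge2$ satisfy
\begin{equation}\label{Peck}
\|q\xi_k\|\le \frac{C}{q^{1/d}(\log q)^{1/(d-1)}}\quad(1\le k<d),
\qquad \|q\xi_d\|\le \frac{C}{q^{1/d}} .
\end{equation}
\end{thmP}

For $d=2$ and $(\alpha,\beta)=(\xi_1,\xi_2)$, this gives
\begin{equation}\label{LClog}
\liminf_{q\to\infty}\;q\cdot\log q\cdot\|q\alpha\|\cdot\|q\beta\|<\infty .
\end{equation}
Pollington and Velani \cite{PV} obtained \eqref{LClog} for any badly approximable $\alpha$ and a set of badly approximable $\beta$ of full dimension. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the exceptions to \eqref{LC} form a set of Hausdorff dimension zero. Their method needs positive entropy. Rigidity of bounded orbits cannot be expected in all generality: the analogue of Margulis' conjecture on bounded diagonal orbits has recently been disproved for symplectic lattices \cite{Sp}.

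More is known about a variant introduced by de Mathan and Teuli\'e \cite{MT}. Given a sequence $\D=(d_k)_{k\ge1}$ of integers at least $2$, put $e_0=1$, $e_k=d_1\cdots d_k$ and $|q|_\D=\inf\{1/e_k: e_k\mid q\}$. Their mixed Littlewood conjecture asserts that
\begin{equation}\label{MLC}
\inf_{q\ge1}\;q\cdot\|q\alpha\|\cdot|q|_\D=0 .
\end{equation}
For quadratic $\alpha$ and bounded $\D$, they proved
\begin{equation}\label{MLClog}
\liminf_{q\to\infty}\;q\cdot\log q\cdot\|q\alpha\|\cdot|q|_\D<\infty .
\end{equation}
Badziahin, Bugeaud, Einsiedler and Kleinbock \cite{BBEK} found that, for \eqref{MLC}, periodicity can be replaced by a much weaker property. An infinite word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{eventually recurrent} if one of its tails is recurrent.

\begin{thmBBEK}
If the partial quotients of $\alpha$ form an eventually recurrent word, then \eqref{MLC} holds for every $\D$.
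\end{thmBBEK}

They observed in \cite[Section 2.3]{BBEK} that the low complexity case of the classical conjecture was not understood. The main aim of this paper is to prove the counterpart of Theorem BBEK for \eqref{LC}. The relevant word is an expansion of the pair $(\alpha,\beta)$, rather than of either number. We also extend Theorem P to arbitrary invariant measures. These results are stated in Section 2, and those on the mixed conjecture in Section 3. Sections 4 to 7 contain the proofs.

\section{New results on the Littlewood conjecture}

Let $d\ge1$. We write the column vectors of $\Z^{d+1}$ as $(q,\mathbf p)$ with $\mathbf p\in\Z^d$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. A point $\xi\in\R^d$ is \emph{badly approximable} if $q^{1/d}|q\xi-\mathbf p|$ is bounded away from zero for $q\ge1$. Any counterexample to \eqref{LC} is a badly approximable pair.

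\begin{definition}\label{exp}
An expansion of $\xi\in\R^d$ is a sequence $(B_n)_{n\ge0}$ in $\GL_{d+1}(\Z)$ with the following property. There are a constant $C$ and an unbounded non-decreasing sequence of real numbers $Q_n\ge1$ such that every column $(q,\mathbf p)$ of $B_n$ satisfies
$$|q|\le CQ_n,\qquad |q\xi-\mathbf p|\le CQ_n^{-1/d}.$$
The word of the expansion is $M_1M_2\ldots$, where $M_n=B_{n-1}^{-1}B_n$.
\end{definition}

For $d=1$, the matrices of two consecutive convergents of an irrational number form an expansion, and its word records the partial quotients. In general, put
$$g_t=\diag(e^{-t},e^{t/d},\ldots,e^{t/d}),\qquad U_\xi(q,\mathbf p)=(q,\,q\xi-\mathbf p).$$
An expansion amounts to a choice of bounded bases of the lattices $g_tU_\xi\Z^{d+1}$ at the times $t=\log Q_n$. By Mahler's criterion and Dani's correspondence \cite{Dani}, the point $\xi$ is badly approximable if and only if it has an expansion whose word uses finitely many letters. We call an expansion (eventually) recurrent if its word is, and likewise for other properties of words.

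\subsection{Low complexity case}

\begin{theorem}\label{main}
Assume that $\xi\in\R^d$ has an eventually recurrent expansion. Then there is a constant $C$ such that, for every $\delta>0$ and every integer $\ell\ge1$, infinitely many positive multiples $q$ of $\ell$ satisfy
$$\|q\xi_k\|\le\delta\,q^{-1/d}\quad(1\le k<d),\qquad \|q\xi_d\|\le C\,q^{-1/d}.$$
In particular, every pair $(\alpha,\beta)$ with an eventually recurrent expansion satisfies the Littlewood conjecture.
\end{theorem}

The case $d=1$ gives Theorem BBEK. We denote by $p(n,\mathbf w)$ the number of factors of length $n$ of a word $\mathbf w$.

\begin{corollary}\label{cor}
If $(\alpha,\beta)$ is a counterexample to the Littlewood conjecture, then the word $\mathbf w$ of each of its expansions satisfies
$$\lim_{n\to\infty}\bigl(p(n,\mathbf w)-n\bigr)=+\infty .$$
\end{corollary}

A word is \emph{linearly recurrent} if, for some $L$ and all $n$, each of its factors of length $n$ occurs in each of its factors of length $Ln$. For such words we obtain a rate.

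\begin{theorem}\label{rate}
If $(\alpha,\beta)$ has a linearly recurrent expansion, then
$$\liminf_{q\to\infty}\;q\cdot(\log\log q)^{1/2}\cdot\|q\alpha\|\cdot\|q\beta\|<\infty .$$
\end{theorem}

In dimension one, every word on the positive integers comes from a real number. In dimension two, Definition \ref{exp} forces the two smaller singular values of $M_1\cdots M_n$ to remain comparable, so the existence of many expansions of low complexity is not obvious. We construct them by a version for matrices of the folded continued fractions of \cite{PS}.

\begin{theorem}\label{fold}
There is a matrix $K\in\SL_3(\Z)$, different from its transpose $K^T$, such that uncountably many badly approximable pairs have a linearly recurrent expansion on the alphabet $\{K,K^T\}$.
\end{theorem}

\subsection{Invariant measures}

Let $X$ be the space of lattices of covolume one in $\R\times\R^d$. We say that $\xi\in\R^d$ is a \emph{slope} of $\Lambda\in X$ if, in some basis of $\Lambda$, the vector with coordinates $(1,\xi)$ lies on the axis $\R\times\{0\}$. For instance, $\xi$ is a slope of $g_tU_\xi\Z^{d+1}$ for every $t$.

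\begin{theorem}\label{meas}
Let $d\ge2$ and let $\mu$ be any $(g_t)$-invariant Borel probability measure on $X$. For $\mu$-almost every lattice $\Lambda$, every slope $\xi$ of $\Lambda$ satisfies the conclusion of Theorem P. In particular, for $d=2$, it satisfies \eqref{LClog}.
\end{theorem}

To recover Theorem P, let $F$ be the number field and let $\Lambda$ be the lattice spanned by the basis which is dual to $1,\xi_1,\ldots,\xi_d$ for the trace form. View it in $F\otimes\R=\R\times\R^d$, with the identity embedding as first coordinate, and rescale it to covolume one. Then $\xi$ is a slope of $\Lambda$. The group of elements of norm one in $F\otimes\R$ contains $(g_t)$ and preserves the first axis. By Dirichlet's unit theorem, its orbit through $\Lambda$ is compact. This orbit carries an invariant probability measure, and all its points have slope $\xi$.

\subsection{Scope of the results}

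These results fall short of the Littlewood conjecture itself. They say nothing about a given non-recurrent pair, and they do not decide the case of $(\sqrt2,\sqrt3)$, for which no recurrent expansion is known. They do show that a counterexample has to be transient in a strong sense. Every tail of every one of its expansions has a prefix which occurs only finitely often. Moreover, the lattices having a counterexample as a slope form a null set for all invariant probability measures, including those of zero entropy.

\section{On the mixed conjecture and the Lagrange constants}

The method of Theorem \ref{meas} extends \eqref{MLClog} from periodic orbits to general invariant measures. We write $\alpha=[a_0;a_1,a_2,\ldots]$ and denote the convergents by $p_n/q_n$.

\begin{theorem}\label{gauss}
Let $\nu$ be a probability measure on the irrationals of $(0,1)$ which is invariant under the Gauss map and satisfies $\int\log a_1\,d\nu<\infty$. If $\D$ is bounded, then \eqref{MLClog} holds for $\nu$-almost every $\alpha$.
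\end{theorem}

In dimension one we can also treat some numbers which are not eventually recurrent. Let $c(\alpha)=\liminf_{q\to\infty}q\|q\alpha\|$ be the Lagrange constant. As noted in \cite[Section 3]{BBEK}, if $c(n\alpha)$ tends to $0$, then \eqref{MLC} holds for every $\D$.

A word $\mathbf s$ on a finite alphabet, in which every factor recurs with bounded gaps, is \emph{dendric} if the following holds for every factor $u$, including the empty one. The bipartite graph which joins a left extension $a$ of $u$ to a right extension $b$ whenever $aub$ is a factor is a tree. Sturmian words, Arnoux--Rauzy words and natural codings of regular interval exchanges are dendric \cite{tree,IET}.

\begin{theorem}\label{dendric}
Let $\mathbf s$ be dendric, and let $\varphi$ map its letters to non-empty words on the positive integers. Assume that $\varphi(\mathbf s)$ is not ultimately periodic. If every factor of $\varphi(\mathbf s)$ occurs in the continued fraction expansion of $\alpha$, then
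$$\sup_{n\ge1}\;n\,c(n\alpha)<\infty .$$
\end{theorem}

Call an infinite word a \emph{limit word} of $\alpha$ if each of its factors occurs infinitely often in $a_1a_2\ldots$.

\begin{corollary}\label{limit}
If $n\,c(n\alpha)$ is unbounded, in particular if \eqref{MLC} fails for some $\D$, then $p(n,\mathbf w)-n$ tends to infinity for every limit word $\mathbf w$ of $\alpha$ which is not ultimately periodic.
\end{corollary}

For the word $a_1a_2\ldots$ itself, this conclusion is \cite[Corollary 3.4]{BBEK}. For limit words, it was proved by Badziahin \cite{Bad} when $\D$ is a constant sequence equal to a prime.

\section{Recurrent expansions}

Fix an expansion of $\xi$. In this section, implied constants depend only on $\xi$ and on the expansion. The matrices
$$h_n=g_{\log Q_n}U_\xi B_n$$
are bounded and have determinant $\pm1$, so their inverses are bounded too. Since $B_m^{-1}B_n=h_m^{-1}g_{\log(Q_m/Q_n)}h_n$, we have
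\begin{equation}\label{norm}
|M_{m+1}\cdots M_n|\asymp Q_n/Q_m\qquad(m<n).
\end{equation}
Let $\mathbf e=(0,\ldots,0,1)\in\Z^{d+1}$ and $u_n=B_n^{-1}\mathbf e$. As $U_\xi\mathbf e=-\mathbf e$, we get
\begin{equation}\label{un}
h_nu_n=-Q_n^{1/d}\,\mathbf e,\qquad |u_n|\asymp Q_n^{1/d}.
\end{equation}
Put $\hat u_n=u_n/|u_n|$. Like the proof of Theorem BBEK, our argument compares two prefixes, one of which is a suffix of the other. In addition to residue classes, we compare the directions $\hat u_n$.

\begin{lemma}\label{key}
Let $1\le r<s$ and $n=s-r$. Assume that the word $M_1\ldots M_r$ is a suffix of $M_1\ldots M_s$, that $|\hat u_r-\hat u_s|\le\delta$ and that $u_r\equiv u_s\pmod\ell$. Then $(q,\mathbf p)=B_su_r$ is a non-zero integer vector with $\ell\mid q$ and
$$|q|\ll Q_n,\qquad |q\xi-\mathbf p|\ll Q_n^{-1/d},\qquad
|q\xi_k-p_k|\ll\delta\,Q_n^{-1/d}\quad(1\le k<d).$$
\end{lemma}

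\begin{proof}
The suffix condition gives $B_n^{-1}B_s=B_0^{-1}B_r$. Hence
$$B_su_r=B_nB_0^{-1}\mathbf e$$
is a fixed integer combination of the columns of $B_n$, which proves the first two estimates. It also gives $Q_s/Q_n\asymp Q_r$, by \eqref{norm}. Next, $B_su_r\equiv B_su_s=\mathbf e\pmod\ell$, so $\ell$ divides $q$.

Number the coordinates from $0$ to $d$, and let $1\le k<d$. By \eqref{un}, the $k$-th coordinate of $h_s\hat u_s$ vanishes. That of $h_s\hat u_r$ is therefore $O(\delta)$, and that of $h_su_r$ is $O(\delta Q_r^{1/d})$. But the latter equals $Q_s^{1/d}(q\xi_k-p_k)$. Thus
$$|q\xi_k-p_k|\ll\delta\,(Q_r/Q_s)^{1/d}\ll\delta\,Q_n^{-1/d}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\xi$ is not rational. After deleting finitely many $B_n$, we may also assume that the word is recurrent. Each prefix then occurs again arbitrarily far to the right. So there are positive integers $n_j$, $j\ge1$, such that
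\begin{equation}\label{nest}
n_{j+1}\ge2n_j,\qquad M_1\ldots M_{n_j}\ \hbox{is a suffix of}\ M_1\ldots M_{n_{j+1}}.
\end{equation}
Let $0<\delta<1$, and cover the unit sphere of $\R^{d+1}$ by $O(\delta^{-d})$ sets of diameter at most $\delta$. By the box principle, there are pairs $i<j$, with $i$ arbitrarily large, such that Lemma \ref{key} applies with $r=n_i$ and $s=n_j$.

Along these pairs, $n=n_j-n_i\ge n_i$ tends to infinity, so $|q\xi-\mathbf p|$ tends to zero. Since $(q,\mathbf p)\ne0$ and $\xi$ is not rational, $|q|$ tends to infinity. Finally, $Q_n^{-1/d}\ll|q|^{-1/d}$. The implied constants do not depend on $\delta$ or $\ell$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the alphabet is finite. By Theorem \ref{main}, no tail of $\mathbf w$ is recurrent. In particular, $\mathbf w$ is not ultimately periodic, and its tails are distinct. The factors of length $n$ which occur infinitely often are the factors of length $n$ of some tail. By the theorem of Morse and Hedlund \cite{MH}, there are at least $n+1$ of them.

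Now fix $k$. Each of the first $k$ tails has a prefix which occurs only finitely often. For large $n$, their prefixes of length $n$ are thus $k$ further distinct factors, and $p(n,\mathbf w)\ge n+1+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Here $d=2$, and we again assume that $\xi=(\alpha,\beta)$ is not rational. By linear recurrence, we can satisfy \eqref{nest} with $n_j\le L^j$ for some constant $L$. The alphabet is finite, so \eqref{norm} gives $\log Q_n\ll n$ for $n\ge1$.

For each large $J$, there are $J\le i<j\le2J$ with $|\hat u_{n_i}-\hat u_{n_j}|\ll J^{-1/2}$. Lemma \ref{key}, with $\ell=1$, yields an integer $q$ such that
$$|q|\cdot\|q\alpha\|\cdot\|q\beta\|\ll J^{-1/2},\qquad \log|q|\ll L^{2J}.$$
As before, $|q|$ tends to infinity with $J$. Since $\log\log|q|\ll J$, the proof is complete.
\end{proof}

\section{Folded expansions and the proof of Theorem \ref{fold}}

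\subsection{Auxiliary results}

For $x\in\R^2$, put $L(x)=\left(\begin{smallmatrix}1&0\\x&I\end{smallmatrix}\right)\in\SL_3(\R)$. A matrix $M\in\SL_3(\R)$ with upper left entry $a>0$ can be written uniquely as
$$M=L(x)\,\diag(a,a^{-1/2}N)\,L(y)^T,\qquad N\in\SL_2(\R).$$
We regard $a,x,y,N$ as functions of $M$, and we put $\kappa(M)=a^{-3/2}|N|$. Transposition exchanges $x$ and $y$ and transposes $N$. If $M'$ has parameters $a',x',y',N'$ and $s=1+y\cdot x'>0$, then decomposing $L(y)^TL(x')$ gives
\begin{equation}\label{prod}
\begin{gathered}
a(MM')=s\,aa',\qquad x(MM')=x+s^{-1}a^{-3/2}Nx',\\
N(MM')=\sqrt s\;N\,(I+x'y^T)^{-1}N'.
\end{gathered}
\end{equation}
The formula for $y(MM')$ follows by transposition.

Let $\rho$ be the rotation of angle $\pi/2-1/10$, and let $\eta>0$ be sufficiently small. All implied constants in this section are absolute.

\begin{lemma}
There is $K\in\SL_3(\Z)$ with $a(K)\ge2$, $\kappa(K)\le1/32$, $|N(K)-\rho|<\eta$ and
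$$|x(K)|<\eta,\qquad |y(K)|<\eta,\qquad |x(K)-y(K)|>\eta/2.$$
\end{lemma}

\begin{proof}
Fix $x_0$ with $|x_0|=3\eta/4$. Take small neighbourhoods $O_1$ of $L(x_0)\diag(1,\rho)$ and $O_2$ of the identity. The flow $(g_t)$ is mixing on $\SL_3(\R)/\SL_3(\Z)$, by \cite{HM}. So, for all large $t$, there are $m_i\in O_i$ such that $K=m_1g_{-t}m_2$ lies in $\SL_3(\Z)$. By \eqref{prod}, as $t\to\infty$ we have $a(K)\to\infty$, while $x(K)$, $y(K)$ and $N(K)$ differ by $o(1)$ from $x(m_1)$, $y(m_2)$ and $N(m_1)N(m_2)$. The lemma follows.
\end{proof}

We use the same symbol for a word on $\{K,K^T\}$ and for the product of its letters. Transposing a word reverses it and exchanges the two letters. If $|x'|,|y|\le2\eta$, then \eqref{prod} gives $\kappa(MM')\le2\kappa(M)\kappa(M')$. Induction on the length now shows that, for non-empty words $W,W'$ with $W$ of length $m$,
\begin{equation}\label{contr}
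\begin{gathered}
|x(W)|,\ |y(W)|\le2\eta,\qquad \kappa(W)\le\tfrac12\,16^{-m},\\
|x(WW')-x(W)|\le4\eta\,\kappa(W).
\end{gathered}
\end{equation}

Let $\mathbf w=M_1M_2\ldots$ be an infinite word, and put $B_0=I$ and $B_m=M_1\cdots M_m$. By \eqref{contr}, the points $x(B_m)$ converge to a point $\xi(\mathbf w)$ at distance at most $\eta/8$ from $x(M_1)$. Hence $\xi(\mathbf w)$ determines $M_1$. Moreover, $(1,\xi(\mathbf w))$ is proportional to $M_1(1,\xi(M_2M_3\ldots))$. It follows that the map $\mathbf w\mapsto\xi(\mathbf w)$ is injective.

\begin{lemma}\label{bdd}
If the matrices $N(B_m)$ are bounded, then $(B_m)$ is an expansion of $\xi=\xi(\mathbf w)$.
\end{lemma}

\begin{proof}
The numbers $Q_m=a(B_m)$ increase to infinity. Let $a,x,N$ be the parameters of $B_m$. Each of its columns has the form $q=ab$, $\mathbf p=qx+a^{-1/2}Nz$, with $|b|,|z|\le1$. By \eqref{contr}, we get $|q\xi-\mathbf p|\le a|\xi-x|+a^{-1/2}|N|\ll a^{-1/2}|N|$.
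\end{proof}

\subsection{Proof of Theorem \ref{fold}}

Choose letters $K_n\in\{K,K^T\}$ arbitrarily, and put
$$W_0=K,\qquad W_{n+1}=W_nK_nW_n^T .$$
The words $W_n$ converge to a paperfolding word $\mathbf w$, and uncountably many words arise in this way. We call $W_n$ and $W_n^T$ the \emph{blocks of level $n$}. They have length $2^{n+1}-1$.

The word $\mathbf w$ consists of the two blocks of level $n$ in alternation, separated by single letters. So each factor of length at most $2^{n+1}$ lies in one of the four words $W_nMW_n^T$ and $W_n^TMW_n$, where $M$ is a letter. All four occur in both blocks of level $n+3$. Thus $\mathbf w$ is linearly recurrent. By Lemma \ref{bdd}, it only remains to bound $N$ on the prefixes of $\mathbf w$.

Put $k(y,x)=N(L(y)^TKL(x))$. By \eqref{prod}, on the set $|x|,|y|\le2\eta$ this function equals $\rho+O(\eta)$ and has Lipschitz constant $O(1)$. For any non-empty words $W,W'$, we have
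\begin{equation}\label{junction}
N(WKW')=N(W)\;k\bigl(y(W),x(W')\bigr)\;N(W').
\end{equation}
The same holds for $K^T$, with the middle factor replaced by $k(x(W'),y(W))^T$.

Let $\xi=\xi(\mathbf w)$. The symmetric part of $k(\xi,\xi)$ is $\sin(1/10)\,I+O(\eta)$. Choose $P\in\SL_2(\R)$, with $P=I+O(\eta)$, such that the symmetric part of $\sigma=P^Tk(\xi,\xi)P$ is scalar. Then $\sigma$ is a rotation, and $0<\operatorname{tr}\sigma<1/4$. Put
$$Z(W)=P^{-1}N(W)(P^T)^{-1},$$
so that $Z(W^T)=Z(W)^T$.

For $n\ge1$, both blocks of level $n$ begin with $W_{n-1}$ and end with $W_{n-1}^T$. By \eqref{contr}, their parameters $x$ and $y$ are $\xi+O(\eta2^{-n})$, and this is also true for $n=0$. Suppose that $V$ is a block of level at least $n$, that $M$ is a letter and that $W'$ begins with a block of level $n$. Then \eqref{contr} and \eqref{junction} give
\begin{equation}\label{Z}
Z(VMW')=Z(V)\,\bigl(\sigma^{\pm1}+O(\eta2^{-n})\bigr)\,Z(W').
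\end{equation}

Let $\delta_n$ be the distance from $Z(W_n)$ to $\mathrm{SO}_2(\R)$ in the Hilbert--Schmidt norm, so that $\delta_0\ll\eta$. Write the polar decomposition as $Z(W_n)=(I+S)R$, where $R$ is a rotation and $S$ is symmetric of norm $\delta_n$. The determinant is one, so $\operatorname{tr}S=O(\delta_n^2)$. Rotations of the plane commute, and a symmetric matrix of trace zero anticommutes with the quarter turn. Therefore
$$Z(W_n)\,\sigma^{\pm1}Z(W_n)^T=(I+S)\,\sigma^{\pm1}(I+S)
=\sigma^{\pm1}+(\operatorname{tr}\sigma)\,S+O(\delta_n^2).$$
As long as $\delta_n\le1$, we deduce from \eqref{Z} that
$$\delta_{n+1}\le\delta_n/4+O(\delta_n^2)+O(\eta2^{-n}).$$
Since $\eta$ is small, induction gives $\delta_n\ll\eta2^{-n}$ for all $n$.

Finally, by induction on its length, every non-empty prefix of $\mathbf w$ is a succession of blocks of strictly decreasing levels, separated by single letters and possibly followed by one more letter. Apart from a bounded factor due to that letter, \eqref{Z} shows that its image under $Z$ has norm at most $\prod_{n\ge0}(1+O(\eta2^{-n}))$. This product converges, which proves the theorem. \qed

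\section{Poincar\'e recurrence and the proofs of Theorems \ref{meas} and \ref{gauss}}

We use a standard quantitative form of Poincar\'e's theorem, in the spirit of Boshernitzan \cite{Bosh}.

\begin{lemma}\label{kac}
Let $T$ preserve a probability measure, let $E$ be measurable and let $L\ge1$ be an integer. The set of $x\in E$ such that $T^nx\notin E$ for $1\le n\le L$ has measure at most $1/L$.
\end{lemma}

\begin{proof}
Its preimages under $T^0,T^1,\ldots,T^L$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meas}]
For each $N\ge1$, partition the unit sphere of $\R^d$ into $O(N)$ Borel cells of diameter at most $N^{-1/(d-1)}$. Fix an integer $R\ge2$ and put $T=g_{3d\log R}$. For a cell $\Theta$, let $E_\Theta$ be the set of lattices which contain a vector $(u,w)\in\R\times\R^d$ with
\begin{equation}\label{box}
|u|\le R,\qquad R^{-1}\le|w|\le R,\qquad w/|w|\in\Theta .
\end{equation}
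Call a lattice \emph{$(N,A)$-good} if it returns, within $AN$ iterations of $T$, to each set $E_\Theta$ which contains it, where $\Theta$ runs over the cells of the $N$-th partition.

By Lemma \ref{kac}, the lattices which are not $(N,A)$-good have measure $O(1/A)$. By Fatou's lemma, so do those which fail to be $(N,A)$-good for all large $N$. Consequently, almost every $\Lambda$ has the following property: for every $R$, there is $A$ such that $\Lambda$ is $(N,A)$-good for infinitely many $N$.

Let $\xi$ be a slope of such a lattice, and let $h$ be the matrix of the corresponding basis. Since $(q,\mathbf p)=q(1,\xi)-(0,q\xi-\mathbf p)$, we have
$$h(q,\mathbf p)=\bigl(bq+\lambda(q\xi-\mathbf p),\;H(q\xi-\mathbf p)\bigr)$$
with a real number $b\ne0$, a linear form $\lambda$ and $H\in\GL_d(\R)$. Let $\mathbf f=(0,\ldots,0,1)\in\Z^d$. Choose $R$ so large that the vector $h(0,-\mathbf f)=(\lambda(\mathbf f),H\mathbf f)$ satisfies the first two conditions of \eqref{box}, and that $|Hz|>R^{-2}$ for every non-zero $z\in\Z^d$. From now on, implied constants may depend on $h$, $R$ and $A$.

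Suppose that $\Lambda$ is $(N,A)$-good, and let $\Theta$ be the cell containing the direction of $H\mathbf f$. Then $\Lambda\in E_\Theta$. So there are $1\le n\le AN$ and $(q,\mathbf p)\in\Z^{d+1}$ such that $T^nh(q,\mathbf p)$ satisfies \eqref{box}. With $Q=R^{3dn}$ and $z=q\xi-\mathbf p$, this gives
$$|bq+\lambda(z)|\le RQ,\qquad 0<|Hz|\le RQ^{-1/d}\le R^{-2}.$$
Hence $q\ne0$, $|q|\ll Q$ and $|z|\ll Q^{-1/d}$. The directions of $Hz$ and $H\mathbf f$ lie in the same cell, so the direction of $z$ is within $O(N^{-1/(d-1)})$ of $\mathbf f$. Therefore
$$|z_k|\ll N^{-1/(d-1)}\,Q^{-1/d}\qquad(1\le k<d).$$
As $\log Q\ll N$, we obtain \eqref{Peck} for infinitely many $q$, provided that the integers $|q|$ are unbounded as $N$ grows. If they are bounded, the last estimate shows that $\xi_1,\ldots,\xi_{d-1}$ are rational. In that case, \eqref{Peck} follows from Dirichlet's theorem.
\end{proof}

In the rest of the paper we put $A_a=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. For $\alpha\in(0,1)$, we have
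\begin{equation}\label{cf}
A_{a_1}\cdots A_{a_n}=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $\ell=e_k$. The map $(\alpha,\gamma)\mapsto(\{1/\alpha\},\gamma A_{a_1})$ preserves the product of $\nu$ and the uniform measure on $\GL_2(\Z/\ell\Z)$. Partition this space according to the class of the first column of $\gamma$ in the projective line over $\Z/\ell\Z$. The number of classes is $\ell\prod_{p\mid\ell}(1+1/p)$, which is $O(\ell)$ because $\D$ is bounded.

By \eqref{cf}, the point $(\alpha,\gamma)$ is back in its own class at time $n$ if and only if $\ell$ divides $q_{n-1}$. By Lemma \ref{kac}, the set of $\alpha$ for which $e_k$ divides no $q_m$ with $0\le m<Ae_k$ has measure $O(1/A)$.

As in the previous proof, for almost every $\alpha$ there is $A$ such that, for infinitely many $k$, the integer $e_k$ divides some $q_m$ with $m<Ae_k$. By Birkhoff's theorem, we also have $\log q_m\ll m$ for almost every $\alpha$. For these indices, $q_m\ge e_k$ and
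$$q_m\cdot\log q_m\cdot\|q_m\alpha\|\cdot|q_m|_\D\le\frac{\log q_m}{e_k}\ll A.\qedhere$$
\end{proof}

\section{Return words and the proof of Theorem \ref{dendric}}

A \emph{return word} to a non-empty factor $u$ of $\mathbf s$ is a word $w$ such that $wu$ is a factor which begins with $u$ and contains exactly two occurrences of $u$. We need two known results. The first is from \cite{tree}; for the second, see \cite{MVW,Nori}.

\begin{thmR}
If $\mathbf s$ is dendric, then the return words to any of its factors form a basis of the free group on its letters.
\end{thmR}

\begin{thmSA}
A finitely generated Zariski dense subgroup of $\SL_2(\Z)$ has open closure in $\SL_2(\widehat\Z)$.
\end{thmSA}

The next lemma is a form of the minimality criterion for skew products given in \cite{dens}. We include a short proof.

\begin{lemma}\label{prefix}
Let $\mathbf s$ be dendric and let $\pi$ be a homomorphism from the free group on its letters onto a finite group $G$. There is a factor $u$ of $\mathbf s$ such that every element of $G$ is the image of a prefix of $u$.
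\end{lemma}

\begin{proof}
Choose a non-empty factor $u$ for which the set $S$ of images of prefixes, the empty one included, is as large as possible. If $w$ is a return word to $u$, the images of the prefixes of $wu$ include both $S$ and $\pi(w)S$. Hence $\pi(w)S=S$. By the Return Theorem, the elements $\pi(w)$ generate $G$, so $S=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dendric}]
For a letter $b$ with $\varphi(b)=b_1\ldots b_j$, put $\pi(b)=A_{b_1}\cdots A_{b_j}$. Let $G\subset\GL_2(\Z)$ be the group generated by these matrices. Since $\varphi(\mathbf s)$ is not periodic, two of the words $\varphi(b)$ do not commute. The matrices $A_a$, $a\ge1$, generate a free monoid, so $G\cap\SL_2(\Z)$ contains a free monoid on two generators. It is therefore Zariski dense, because the other subgroups of $\SL_2(\Z)$ are virtually cyclic. By strong approximation, there is $n_0$ such that, modulo any integer, the image of $G$ contains that of the principal congruence subgroup $\Gamma(n_0)$.

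Let $\mathcal C$ be a finite set of representatives for the orbits of $\Gamma(n_0)$ on the primitive vectors of $\Z^2$. Fix $n\ge1$, and let $u$ be given by Lemma \ref{prefix} for the reduction of $G$ modulo $n$. Since $\mathbf s$ is recurrent, $\varphi(u)$ is a prefix of $a_{m+1}a_{m+2}\ldots$ for infinitely many $m$.

For such an $m$, write the column vector $(q_m,-q_{m-1})$ as $\gamma\mathbf c$, with $\gamma\in\Gamma(n_0)$ and $\mathbf c=(c_1,c_2)\in\mathcal C$. Choose a prefix $u'$ of $u$ with $\pi(u')\equiv\gamma\pmod n$, and let $j$ be $m$ plus the length of $\varphi(u')$. By \eqref{cf},
$$q:=c_1q_{j-1}+c_2q_j=(q_{m-1}\ \ q_m)\,\pi(u')\,\mathbf c\equiv0\pmod n .$$
For large $m$ we have $q\ne0$, because $q_{j-1}$ and $q_j$ are coprime. Moreover,
$$|q|\le(|c_1|+|c_2|)\,q_j,\qquad \|q\alpha\|\le(|c_1|+|c_2|)/q_j .$$
As $\alpha$ is irrational, we obtain infinitely many multiples $q$ of $n$ with $|q|\cdot\|q\alpha\|\le C$, where $C$ depends only on $\mathcal C$. Thus $c(n\alpha)\le C/n$.
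\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
The sequence $p(n,\mathbf w)-n$ is non-decreasing. If it is bounded, then a theorem of Cassaigne \cite{Cas} shows that a tail of $\mathbf w$ is the image of a Sturmian word under a non-erasing morphism. Theorem \ref{dendric} then applies.
\end{proof}

\end{document}
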